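\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\CGL}{\textsf{CGL}}
\newcommand{\GL}{\textsf{GL}}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\any}[1]{#1\mathrel{:=}{*}}

\begin{document}
\title{Completeness of Constructive Game Logic\\ for Computable Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Constructive Game Logic (\CGL) turns proofs into computable winning strategies. We prove a converse for game schemata. Our results are:
(1)~A schema without falsum has computable winning strategies in all of its instances if and only if the propositional rules of \CGL{} derive it. This property is decidable. Loops of both players, duals, tests and implications may be nested arbitrarily. With falsum the equivalence fails.
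(2)~For all schemata, including those with falsum, the same rules are complete for finite Heyting models.
(3)~Parikh's calculus for classical Game Logic is complete for every formula in which no loop uses an atomic game together with its dual. This contains both the dual-free and the iteration-free completeness theorems.
All three results rest on one finite embedding construction for nested least and greatest fixed points.
\end{abstract}

\section{Introduction}

Bohrer and Platzer introduced Constructive Game Logic~\cite{BP} so that verifying a two-player game also yields a program that wins it. In Parikh's classical Game Logic (\GL)~\cite{Parikh}, a strategy may branch on undecidable questions. In \CGL, every proof has a \emph{realizer}, which is a computable strategy. Their soundness theorem leaves open what this guarantee costs. When the calculus rejects a law of games, does some game really lack a computable strategy, or is a rule missing?

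Concrete \CGL{} formulas contain arithmetic, so no effective calculus proves all the realizable ones. We therefore ask the question for \emph{schemata}, in which letters stand for arbitrary games and formulas. Our main result (Theorem~\ref{thm:main}) answers it for every schema without falsum:
\begin{quote}
Either the schema is derivable, and one proof supplies strategies for all instances, or it has a concrete instance that is classically true and has no computable winning strategy.
\end{quote}
One can decide which case holds. The same dichotomy applies to proof rules, so no sound falsum-free schematic rule is missing.

The proof must overcome two obstacles. First, nested loops give unbounded alternation of least and greatest fixed points~\cite{Berwanger}, while the invariants of a proof must be expressible by games. This is the difficulty in Parikh's completeness problem for \GL. We show that the cyclic arguments needed here follow from plain induction and coinduction, with invariants built from values that already exist. This gives finite countermodels to underivable schemata (Section~\ref{sec:finite}), and a classical completeness theorem as a by-product.

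Second, a finite countermodel assigns unrelated powers to the two players and says nothing about computability. We must obtain both powers from one concrete game. We do this with a three-move game whose outcome neither player can control by computable means (Section~\ref{sec:complete}).

Throughout, realizers are program codes in the sense of Kleene~\cite{Kleene}. A strategy may thus perform any computation on the evidence it receives, including running two pieces of evidence in parallel. Bohrer and Platzer write realizers as $\lambda$-terms. We make no completeness claim for the narrower reading in which evidence can only be used sequentially.

\section{Related Work}

\paragraph{Games in Logic.}
Parikh proved his calculus complete without duals~\cite{Parikh}, and Pauly proved it complete without iteration~\cite{Pauly}. A proof for the full language~\cite{EHKMV} relied on a cyclic system that was later shown to be incomplete~\cite{Kloibhofer}. Abou El Wafa and Platzer~\cite{AP} prove an extension of the calculus complete and list the original problem as open. Completeness of the modal and monotone $\mu$-calculi~\cite{Walukiewicz,ESV} does not settle it, since proofs there may use invariants outside \GL. Pradic~\cite{Pradic} axiomatizes the equations between Weihrauch degrees with meet, join, composition and iteration. That is the closest completeness theorem we know for a computational semantics. Its language has no implication, dual or greatest fixed point.

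\paragraph{Constructive Logics with Fixed Points.}
Proof systems with Kripke semantics exist for constructive concurrent dynamic logic~\cite{WN}, several intuitionistic dynamic logics~\cite{Zenger} and, using non-wellfounded proofs, the constructive $\mu$-calculus~\cite{Pacheco}. We need finite proofs inside the language of games. Our argument draws on Kozen's strengthening of invariants~\cite{Kozen} and on Santocanale's conversion of winning strategies into inequalities between $\mu$-lattice terms~\cite{Santocanale}. It uses the fact that a monotone modal step involves only two formulas, which Hausmann and Schr\"oder~\cite{HS} exploit for complexity bounds. Passing to a finite sublattice of a Heyting algebra goes back to McKinsey and Tarski~\cite{MT}.

\paragraph{Realizability and Completeness.}
Rose~\cite{Rose} showed that intuitionistic propositional logic is incomplete for realizability. Completeness of its negation-free part is known through Medvedev's method of critical implications~\cite{Medvedev}; see~\cite{VSSC,Plisko}. Section~\ref{sec:problems} gives a self-contained version of that method. The realization of induction and coinduction by recursion is standard~\cite{BT}. Our three-move game adapts Rabin's example of a decidable game without a computable winning strategy~\cite{Rabin}.

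\section{Syntax}

\begin{definition}[Schemata]
Formulas and games over letters $p$ and $a$ are given by
\begin{align*}
\phi,\psi&::=p\mid\true\mid\false\mid\phi\land\psi\mid\phi\lor\psi\mid\phi\to\psi\mid\dia\alpha\phi\mid[\alpha]\phi\\
\alpha,\beta&::=a\mid{?\phi}\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^*\mid\alpha^d .
\end{align*}
An expression is \emph{positive} if it does not contain $\false$. We write $\neg\phi$ for $\phi\to\false$.
\end{definition}
The active player must pass the test $?\phi$, chooses a branch of $\alpha\cup\beta$, and decides when to stop $\alpha^*$. The dual $\alpha^d$ exchanges the roles. The formula $\dia\alpha\phi$ says that the constructive player, Angel, achieves $\phi$ when she is active. The formula $[\alpha]\phi$ says that she achieves it when her opponent, Demon, is active.

\begin{definition}[Instances]
\emph{Concrete} formulas and games follow the same grammar, with comparisons $f\sim f'$ in place of $p$ and assignments $x:=f$ and $\any x$ in place of $a$. Terms $f$ are computable rational-valued functions of finitely many rational program variables. An \emph{instance} $\phi^\sigma$ replaces the letters of $\phi$ by concrete formulas and games according to $\sigma$.
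\end{definition}
The concrete language is that of~\cite{BP}, with the propositional connectives taken as primitive. An instance of a positive schema may contain $\false$.

\subsection{Example Schemata}
The positive schema $\dia{(a\cup b)^*}p\to\dia{a^*;(b;a^*)^*}p$ describes how to reorganize a strategy, and is derivable by induction. The positive schema $\dia a\true\lor[a]\true$ is a weak form of determinacy. It is classically valid but underivable, so by Theorem~\ref{thm:main} it has an instance without a computable strategy.

\section{Semantics}

Both of our semantics interpret the connectives by operations $\top,\bot,\land,\lor,\to$ and games by operators. They share the following clauses, where $\theta$ also denotes the value of the test.
\begin{equation}\label{eq:clauses}
\begin{aligned}
\dia{?\theta}X&=\theta\land X & [?\theta]X&=\theta\to X\\
\dia{\alpha\cup\beta}X&=\dia\alpha X\lor\dia\beta X\qquad & [\alpha\cup\beta]X&=[\alpha]X\land[\beta]X\\
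\dia{\alpha;\beta}X&=\dia\alpha\dia\beta X & [\alpha;\beta]X&=[\alpha][\beta]X\\
\dia{\alpha^d}X&=[\alpha]X & [\alpha^d]X&=\dia\alpha X
\end{aligned}
\end{equation}

\subsection{Realizers}
A \emph{state} $\omega$ gives rational values to the program variables, almost all of them $0$. We code states, rationals and pairs as natural numbers. Write $e\cdot n$ for the result of program $e$ on input $n$. The statement $e\cdot n\in S$ includes termination. A \emph{predicate} $X$ assigns a set $X(\omega)\subseteq\mathbb N$ of realizers to each state.

\begin{definition}[Realizability semantics]
Let $\top(\omega)=\mathbb N$ and $\bot(\omega)=\emptyset$. A comparison has value $\mathbb N$ where it is true and $\emptyset$ elsewhere. The predicate $\sem\phi$ of a concrete formula is determined by~\eqref{eq:clauses} and
\begin{align*}
(X\land Y)(\omega)&=\{e\mid e\cdot0\in X(\omega),\ e\cdot1\in Y(\omega)\}\\
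(X\lor Y)(\omega)&=\{(0,n)\mid n\in X(\omega)\}\cup\{(1,n)\mid n\in Y(\omega)\}\\
(X\to Y)(\omega)&=\{e\mid e\cdot n\in Y(\omega)\text{ for all }n\in X(\omega)\}\\
(\dia{x:=f}X)(\omega)&=([x:=f]X)(\omega)=X(\omega[x\mapsto f(\omega)])\\
(\dia{\any x}X)(\omega)&=\{(q,n)\mid q\in\mathbb Q,\ n\in X(\omega[x\mapsto q])\}\\
([\any x]X)(\omega)&=\{e\mid e\cdot q\in X(\omega[x\mapsto q])\text{ for all }q\in\mathbb Q\}.
\end{align*}
Under pointwise inclusion, $\dia{\alpha^*}X$ is the least solution of $Z=X\lor\dia\alpha Z$, and $[\alpha^*]X$ is the greatest solution of $Z=X\land[\alpha]Z$.
\end{definition}
We say that $e$ \emph{witnesses} $X\le Y$ if $e\cdot(\omega,n)\in Y(\omega)$ for all $\omega$ and all $n\in X(\omega)$. Write $X\equiv Y$ if $X\le Y\le X$. A formula $\phi$ is \emph{realizable} if $\top\le\sem\phi$, that is, if one program computes a winning strategy from every state.

\subsection{Algebraic Semantics}
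\begin{definition}[Models]
A \emph{model} is a Heyting algebra $A$ with an element $p^A$ for each $p$ and two monotone maps $\dia a,[a]:A\to A$ for each $a$. Values $\phi^A$ are given by~\eqref{eq:clauses} and
\[
\dia{\alpha^*}x=\min\{z\mid x\lor\dia\alpha z\le z\},\qquad
[\alpha^*]x=\max\{z\mid z\le x\land[\alpha]z\}.
\]
An expression is \emph{defined} in $A$ if these elements exist for each of its loops and every $x\in A$. The model \emph{validates} $\phi$ if $\phi^A=\top$.
\end{definition}
All defined game operators are monotone. In a finite model every expression is defined.

\section{Proof Calculus}

\begin{definition}[Propositional \CGL]
The calculus consists of a standard Hilbert system for intuitionistic propositional logic, the clauses~\eqref{eq:clauses} read as equivalences, the axioms
\[
\dia{\alpha^*}\phi\leftrightarrow\phi\lor\dia\alpha\dia{\alpha^*}\phi,\qquad
[\alpha^*]\phi\leftrightarrow\phi\land[\alpha][\alpha^*]\phi,
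\]
and the rules
\[
\frac{\phi\to\psi}{\dia\alpha\phi\to\dia\alpha\psi}\ \mathrm{M}\qquad
\frac{\phi\lor\dia\alpha\psi\to\psi}{\dia{\alpha^*}\phi\to\psi}\ \mathrm{FP}\qquad
\frac{\psi\to\phi\land[\alpha]\psi}{\psi\to[\alpha^*]\phi}\ [*]\mathrm{I}.
\]
We write $\Gamma\vdash\phi$ if $\phi$ is derivable with the members of $\Gamma$ as extra axioms. A derivation is \emph{positive} if all its formulas are.
\end{definition}
This is the Hilbert form of the propositional rules of~\cite{BP}. Their rules for sequencing and duality, displayed there as introductions, are used in both directions. Monotonicity for boxes follows from M and duality.

\section{Theory: Soundness}

By the $s$-$m$-$n$ theorem, predicates modulo $\equiv$ form a Heyting algebra $D$ under the operations above. We check that concrete games act on it correctly. Call an operator $F$ on predicates \emph{effective} if it preserves inclusion and a total computable map $\hat F$ sends every witness of any $X\le Y$ to a witness of $FX\le FY$.

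\begin{lemma}[Recursion]\label{lem:rec}
Let $F$ be effective. Let $F^*X$ be the least solution of $Z=X\lor FZ$ and $F^\times X$ the greatest solution of $Z=X\land FZ$. From a witness of $X\lor FY\le Y$ one can compute a witness of $F^*X\le Y$. From a witness of $Y\le X\land FY$ one can compute a witness of $Y\le F^\times X$. The computations do not depend on $X$ or $Y$.
\end{lemma}
\begin{proof}
Let $k$ be the given witness. In the first case put $GZ=X\lor FZ$. This operator is effective, with $\hat G$ independent of $X$. The recursion theorem computes from $k$ an index $h$ with
\[h\cdot(\omega,n)\simeq k\cdot(\omega,\hat G(h)\cdot(\omega,n)).\]
Let $Z(\omega)=\{n\mid h\cdot(\omega,n)\in Y(\omega)\}$. Then $h$ witnesses $Z\le Y$, so $\hat G(h)$ witnesses $GZ\le GY$. Hence $GZ\subseteq Z$, and $F^*X\subseteq Z$.

In the second case put $GZ=X\land FZ$ and take a total $h$ with
\[(h\cdot(\omega,n))\cdot i\simeq(\hat G(h)\cdot(\omega,k\cdot(\omega,n)))\cdot i.\]
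Let $Z(\omega)=\{h\cdot(\omega,n)\mid n\in Y(\omega)\}$. Then $h$ witnesses $Y\le Z$, so $\hat G(h)$ witnesses $GY\le GZ$. Membership in $(GZ)(\omega)$ depends only on the values of a program at $0$ and $1$. Hence $Z\subseteq GZ$, and $Z\subseteq F^\times X$. \qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
For every $\sigma$, the values $\sem{p^\sigma}$ and the operators $\dia{a^\sigma},[a^\sigma]$ make $D$ a model $D_\sigma$ in which each $\phi$ is defined and has value $\sem{\phi^\sigma}$. Hence if $\Gamma\vdash\phi$ and all of $\Gamma^\sigma$ is realizable, then so is $\phi^\sigma$.
\end{theorem}
\begin{proof}
Both operators of every concrete game are effective, by induction on the game. Only loops need an argument. A witness of $X\le Y$ yields witnesses of
\[X\lor F(F^*Y)\le Y\lor F(F^*Y)=F^*Y,\qquad F^\times X=X\land F(F^\times X)\le Y\land F(F^\times X),\]
to which Lemma~\ref{lem:rec} applies. So the operators are well defined and monotone on $D$. By the same lemma, loops have the extremal properties required of a model. The calculus is sound in every model that defines all expressions. \qed
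\end{proof}

\section{Theory: Finite Models}\label{sec:finite}

An underivable formula fails in the Lindenbaum algebra. That algebra need not be complete, and we know only that the fixed points named by games exist in it. We show that these suffice to build a finite countermodel.

\subsection{Fixed-Point Terms}
Let $A$ be a Heyting algebra with finitely many named monotone maps $g$, the \emph{modalities}. The \emph{$\mu$-terms} are
\[\tau::=k\mid X\mid\tau\land\tau\mid\tau\lor\tau\mid k\to\tau\mid g\tau\mid\mu X.\tau\mid\nu X.\tau,\]
where $k$ ranges over constants naming elements of $A$. Here $\mu$ denotes the least prefixed point and $\nu$ the greatest postfixed point. A term is \emph{defined} if all its fixed points exist under all valuations. It is \emph{guarded} if a modality lies between each bound occurrence of a variable and its binder. Both properties are preserved by substituting terms that have them.

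We use Ruitenburg's theorem~\cite{Ruitenburg}: for every intuitionistic propositional formula $t(X,\vec Y)$ there is $N$ such that the iterates $t^N$ and $t^{N+2}$ in $X$ are provably equivalent. If $t$ is monotone in $X$, the sequence $t^n(\bot)$ increases. So in every Heyting algebra $t^N(\bot)$ is the least prefixed point of $t$, and likewise $t^N(\top)$ is the greatest postfixed point.

\begin{lemma}[Guarding]\label{lem:guard}
For each $\mu$-term $\tau$ there is a guarded $\tau'$ with no new free variables, modalities or constants other than $\top,\bot$, and with the following property. In every algebra and interpretation of the constants where $\tau$ is defined, $\tau'$ is defined and has the same value.
\end{lemma}
\begin{proof}
Every guarded term unfolds to the form $t(\vec Y,g_1\tau_1,\dots,g_n\tau_n)$. Here $t$ has no binders or modalities, the $\tau_i$ are guarded and are defined whenever the term is, and $\vec Y$ lists the free variables that occur outside all modalities. This follows by induction. At a binder, the bound variable is not in $\vec Y$, and we substitute the fixed-point term for it in the $\tau_i$.

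Now induct on $\tau$. Consider $\mu X.\tau_0$ with $\tau_0$ already guarded; the case of $\nu$ is dual. Unfold $\tau_0$ as $F(X,X)$, where the first argument collects the occurrences of $X$ outside modalities. By Ruitenburg's theorem a finite iterate $s(X)$ of $F(\cdot,X)$ at $\bot$ is its least prefixed point. The term $\mu X.s(X)$ is guarded.

Let $m$ be the value of $\mu X.\tau_0$. From $F(m,m)\le m$ we get $s(m)\le m$. If $s(x)\le x$, then $F(s(x),s(x))\le F(s(x),x)\le s(x)$, so $m\le s(x)\le x$. Thus $m$ is the least prefixed point of $s$. \qed
\end{proof}

Let $T$ be a finite set of closed, guarded, defined terms. Its \emph{syntax graph} consists of the syntax trees, with an edge from each variable to its binder. The \emph{value} $|u|$ of a node is that of its subterm when each free variable has the value of its binder. On an infinite path, the topmost node visited infinitely often is a binder, and the path eventually stays in its subtree. We speak of a \emph{$\mu$-path} or a \emph{$\nu$-path} accordingly.

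\begin{definition}[Steps]
A \emph{route} from $u$ is a path from $u$ that ends at its first modal node, possibly $u$ itself. A route $r$ has the modality $g_r$ of that node and, as \emph{target} $r^+$, the child of that node. A \emph{restart} is any pair $r=(g_r,r^+)$ of a modality and a node. A \emph{step} from $u$ is a route from $u$ or a restart. Its value is $|r|=g_r|r^+|$.
\end{definition}
Every cycle contains a modal node. So unfolding the graph from $u$ up to the first modal nodes gives a finite monotone polynomial $P_u(x)$, with one variable $x_r$ for each route $r$ from $u$. Binders and variables are simply passed through. Substituting $|r|$ for each $x_r$ gives $|u|$.

An assignment $x$ to the routes from $u$ is \emph{lower} if $x_r\le|r|$ for all $r$, and \emph{upper} if $x_r\ge|r|$ for all $r$. We extend every assignment to restarts by $x_r=|r|$.

\subsection{Cyclic Reasoning from Induction}
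Consider an infinite sequence of pairs of steps $(r_i,s_i)$ in which each step is from the target of the previous step on its side. The sequence is \emph{good} if the $r_i$ are eventually routes that form a $\mu$-path, or the $s_i$ are eventually routes that form a $\nu$-path.

\begin{definition}[Certificates]
Let $L,R$ be finite sets of closed, guarded, defined terms. A \emph{certificate} is a finite directed multigraph. Each vertex $q$ carries a node $u_q$ of $L$ and a node $v_q$ of $R$. Each edge $q\to q'$ carries steps $(r,s)$ from $u_q$ and $v_q$ with $g_r=g_s$, $r^+=u_{q'}$ and $s^+=v_{q'}$. We require:
\begin{enumerate}
\item[(C1)] If $x$ is lower at $u_q$, $y$ is upper at $v_q$, and $x_r\le y_s$ for every edge $(r,s)$ leaving $q$, then $P_{u_q}(x)\le P_{v_q}(y)$.
\item[(C2)] The labels of every infinite path form a good sequence.
\end{enumerate}
\end{definition}

\begin{lemma}[Soundness of certificates]\label{lem:cert}
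Every vertex $q$ of a certificate satisfies $|u_q|\le|v_q|$.
\end{lemma}
\begin{proof}
We induct on the number of edges, for all $L$ and $R$ at once. Restrict to the part reachable from the vertex in question. If there are no edges, apply (C1) to $x_r=|r|$ and $y_s=|s|$.

Suppose an edge $(r,s):q\to q'$ lies on no cycle. The part reachable from $q'$ is a smaller certificate, so $|r^+|\le|s^+|$. Then $x_r\le|r|\le|s|\le y_s$ for all lower $x$ and upper $y$. Deleting the edge thus preserves (C1), and the induction hypothesis applies.

Otherwise the graph is strongly connected. Apply (C2) to a periodic path through all edges. The argument below uses only monotonicity of the polynomials, so by order duality we may assume the first alternative. Then all left steps are routes, all left nodes and routes lie in the subtree of one binder $b=\mu X.\tau$, and some left route visits $b$. Each $u_q$ is the target of a route and so lies strictly below $b$.

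We may take $L$ to be the single term at $b$, with its free variables replaced by their values. Values do not change. Condition (C1) is preserved, as one sees by assigning $|r|$ to the routes that left the subtree.

\emph{The invariant.} For each modal node $m$ of $L$ put
\[m^\sharp=|m|\land\bigwedge\{|s|\mid (r,s)\text{ labels an edge and $r$ ends at }m\}.\]
Let $J$ be the value of $P_b$ when each route ending at $m$ is assigned $m^\sharp$. Then $J\le|b|$. Let $L'$ be the term $\tau$ with the constant $J$ in place of $X$. Use primes for its values and polynomials. By monotonicity, $|u|'\le|u|$ for every node of $L'$.

\emph{A smaller certificate.} Delete the edges whose left route visits $b$. We claim that the rest is a certificate for $L'$ and $R$. Condition (C2) is inherited. For (C1), let $x'$ be lower at $u_q$ in $L'$ and $y$ upper at $v_q$, with $x'_r\le y_s$ on the remaining edges from $q$. Extend $x'$ to an assignment $x$ in $L$ by giving the value $m^\sharp$ to each route that visits $b$ and ends at $m$. Then $x$ is lower, and $P_{u_q}(x)=P'_{u_q}(x')$ by the definition of $J$. On a deleted edge, $x_r=m^\sharp\le|s|\le y_s$. The original (C1) gives $P'_{u_q}(x')\le P_{v_q}(y)$, which proves the claim.

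\emph{The induction step.} By the induction hypothesis, $|u_q|'\le|v_q|$ for all $q$. If an edge $(r,s)$ of the original graph has $r$ ending at $m$, then
\[|m|'=g_r|r^+|'\le g_s|s^+|=|s|.\]
Hence $|m|'\le m^\sharp$ for all $m$. As $X$ is guarded, the root of $L'$ has the polynomial $P_b$. Therefore $\tau(J)\le J$, and $|b|\le J$ because $|b|$ is the least prefixed point. So $J=|b|$, the primed and unprimed values agree, and $|u_q|\le|v_q|$. \qed
\end{proof}
The invariant $J$ is a polynomial in existing values. No new fixed point is needed, which is why the lemma applies within the language of games.

\subsection{Building the Model}
\begin{theorem}[Finite embedding]\label{thm:fep}
Let $T$ be a finite set of closed $\mu$-terms defined in a nontrivial algebra $A$. There are a finite bounded sublattice $H\subseteq A$ containing their constants and values, a finite nonempty set $C$, and monotone modalities on the Heyting algebra $B=H^C$ such that
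\[\tau^B=\Delta(\tau^A)\quad\text{for all }\tau\in T.\]
Here $\Delta k$ is the constant tuple with entries $k$, and the constant $k$ denotes $\Delta k$ in $B$.
\end{theorem}
\begin{proof}
Add $\top$, $\bot$ and all constants of $T$ to $T$. By Lemma~\ref{lem:guard}, assume $T$ is guarded.

\emph{Step 1: a game.} The players are Builder and Challenger. Positions are pairs of nodes $(u,v)$ with $|u|\not\le|v|$, and play starts at $(\top,\bot)$. Builder chooses a lower $x$ at $u$ and an upper $y$ at $v$ with $P_u(x)\not\le P_v(y)$. The exact values are always such a choice. Challenger answers with steps $(r,s)$ from $u$ and $v$ such that $g_r=g_s$ and $x_r\not\le y_s$. Then $|r|\not\le|s|$, so $(r^+,s^+)$ is a position, and play continues there. Challenger loses if he has no answer. He wins an infinite play exactly when his answers form a good sequence.

At each position, keep one Builder move for each set of possible answers. The arena is now finite, and the winner of an infinite play depends only on which answers occur infinitely often. In such a game one player has a finite-memory winning strategy~\cite{BL}.

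Suppose Challenger has one. Form the graph of reachable pairs of a position and a memory state, with one edge for his answer to each Builder move. It satisfies (C2), since goodness ignores finite prefixes. It satisfies (C1): if $P_u(x)\not\le P_v(y)$, then $(x,y)$ has the same answers as a retained move, so some outgoing edge has $x_r\not\le y_s$. Lemma~\ref{lem:cert} then gives $\top\le\bot$, a contradiction.

So Builder has a finite-memory winning strategy. Let $C$ be its set of reachable pairs of a position and a memory state. Each $c\in C$ has a position $(u_c,v_c)$, a move $(x^c,y^c)$, and a successor $c[r,s]$ for each answer $(r,s)$. Put
\[\ell_c=P_{u_c}(x^c),\qquad h_c=P_{v_c}(y^c),\qquad\text{so that }\ell_c\not\le h_c.\]

\emph{Step 2: the algebra.} Let $H$ be the bounded sublattice generated by the values of all nodes and steps, all $x^c_r$ and $y^c_s$, and all intermediate values in the evaluation of the $\ell_c$ and $h_c$. It is finite and distributive, hence a Heyting algebra. Its implication agrees with that of $A$ whenever the result in $A$ lies in $H$. So $P_{u_c}(x^c)$, $P_{v_c}(y^c)$ and each $P_u$ at the exact values evaluate in $H$ as in $A$.

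For $K\subseteq C$, let $\ell_K\in B$ have entry $\ell_c$ at $c\in K$ and $\bot$ elsewhere. Let $h_K$ have entry $h_c$ at $c\in K$ and $\top$ elsewhere. Then $\ell_K\not\le h_{K'}$ whenever $K$ meets $K'$. For steps $r$ from $u_c$ and $s$ from $v_c$, let $K(c,r)$ be the set of successors $c[r,\cdot]$, and $K'(c,s)$ the set of successors $c[\cdot,s]$. Define monotone maps on $B$ by
\[g(z)_c=\bigvee\{x^c_r\mid r\text{ a step from }u_c,\ g_r=g,\ \ell_{K(c,r)}\le z\}.\]
For all steps $r$ from $u_c$ and $s$ from $v_c$,
\begin{equation}\label{eq:req}
x^c_r\le g_r(\ell_{K(c,r)})_c,\qquad g_s(h_{K'(c,s)})_c\le y^c_s.
\end{equation}
The first inequality is immediate. For the second, suppose $g_r=g_s$ and $x^c_r\not\le y^c_s$. Then $c[r,s]$ lies in both $K(c,r)$ and $K'(c,s)$, so $x^c_r$ is omitted from the join.

\emph{Step 3: bounds on the values in $B$.} Write $\|u\|$ for the value of $u$ in $B$. Using only monotonicity and~\eqref{eq:req} for \emph{routes}, we show
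\begin{equation}\label{eq:bounds}
\ell_K\le\|u\|\ \text{ if $u_c=u$ for all $c\in K$},\qquad
\|v\|\le h_K\ \text{ if $v_c=v$ for all $c\in K$}.
\end{equation}
We build a certificate over $B$, with the constants $\ell_K$ on the left and $T$ on the right. Its vertices are the pairs $(K,u)$ as in~\eqref{eq:bounds}, labeled $(\ell_K,u)$. For each $c\in K$ and each route $r$ from $u$, there is an edge to $(K(c,r),r^+)$. Its left step is the restart $(g_r,\ell_{K(c,r)})$ and its right step is $r$.

Suppose $y$ satisfies the inequalities on the edges from $(K,u)$. For $c\in K$,~\eqref{eq:req} gives $x^c_r\le(y_r)_c$ for all routes $r$. Polynomials act coordinatewise, so $\ell_c\le P_u(y)_c$. This is (C1).

An infinite path gives a sequence with $c_{i+1}\in K(c_i,r_i)$. This is the tail of a play won by Builder, and its left steps are the routes $r_i$. They cannot form a $\mu$-path, so they form a $\nu$-path. In the certificate they are the right steps, so (C2) holds.

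Lemma~\ref{lem:cert} gives the first half of~\eqref{eq:bounds}. The second half is the order dual, with $T$ on the left and the constants $h_K$ on the right.

\emph{Step 4: exact values.} Let $r=(g,u)$ be a restart and $c\in C$. It is a step on both sides, so~\eqref{eq:bounds} gives $\ell_{K(c,r)}\le\|u\|\le h_{K'(c,r)}$. By~\eqref{eq:req}, $|r|\le g(\|u\|)_c\le|r|$. Thus $\|m\|=\Delta|m|$ for every modal node $m$. Evaluating $P_u$ gives $\|u\|=\Delta|u|$ for every node. \qed
\end{proof}

\begin{theorem}[Completeness for finite models]\label{thm:fmp}
Let $\Gamma$ be finite. Then $\Gamma\vdash\phi$ if and only if every finite model that validates $\Gamma$ validates $\phi$. This relation is decidable. If $\Gamma$ and $\phi$ are positive, the derivation can be chosen positive.
\end{theorem}
\begin{proof}
Soundness is immediate. Suppose $\Gamma\nvdash\phi$, and let $A$ consist of the formulas modulo equivalence derivable from $\Gamma$. Rule M makes $A$ a model. The loop axioms with FP and $[*]$I say that loops have their extremal properties at every argument. So all expressions are defined, and the value of each formula is its own class. Thus $A$ validates $\Gamma$ and not $\phi$.

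Each operator $\dia\alpha$ or $[\alpha]$ is given by a defined $\mu$-term in one variable $X$. To obtain it, follow~\eqref{eq:clauses}, replace each test $\theta$ by the constant $\theta^A$, and translate loops as $\mu Y.X\lor\dia\beta Y$ and $\nu Y.X\land[\beta]Y$ with $Y$ fresh.

By~\eqref{eq:clauses}, evaluating $\Gamma\cup\{\phi\}$ in $A$ takes finitely many operations of the following kinds: reading an atom, applying a connective, applying an atomic modality, and applying a loop whose tests have already been evaluated. Write each operation as a closed $\mu$-term, with its arguments as constants. Apply Theorem~\ref{thm:fep} to these terms and put $p^B=\Delta p^A$. Induction along the evaluation gives $\psi^B=\Delta\psi^A$ for all $\psi\in\Gamma\cup\{\phi\}$. So $B$ is a finite countermodel. Enumerating derivations and finite models in parallel decides the relation.

For the last claim, suppose there is no positive derivation. Positive formulas modulo positive derivability form a distributive lattice $A_0$ with implication. Adjoin a new least element $\bot$, fixed by all atomic modalities. The result is a Heyting algebra with $k\to\bot=\bot$ for $k\in A_0$. By induction, every positive game fixes $\bot$ and keeps its values on $A_0$. Indeed, for a loop at $k\in A_0$, all prefixed points lie above $k$, and $\bot$ lies below the old greatest postfixed point. So positive expressions are defined, and the same argument gives a finite countermodel. \qed
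\end{proof}

\subsection{Classical Game Logic}
Adding excluded middle and $[\alpha]\phi\leftrightarrow\neg\dia\alpha\neg\phi$ to our calculus gives Parikh's calculus. Its \emph{neighborhood models} are the models on powerset algebras with $[a]=\neg\dia a\neg$. Call a formula \emph{polarized} if no loop body in it contains, outside tests, the same atomic game under both an even and an odd number of duals. Dual-free and iteration-free formulas are polarized. So are arbitrary nestings of both players' choices and loops, built from $\cup$, $^*$, $(\alpha^d\cup\beta^d)^d$ and $((\alpha^d)^*)^d$.

\begin{theorem}[Completeness for polarized \GL]\label{thm:parikh}
Let $\Gamma\cup\{\phi\}$ be a finite set of polarized formulas. Parikh's calculus derives $\phi$ from $\Gamma$ if and only if every finite neighborhood model that validates $\Gamma$ validates $\phi$.
\end{theorem}
\begin{proof}
Soundness is standard. For completeness, follow the proofs of Theorems~\ref{thm:fmp} and~\ref{thm:fep}. Now $A$ is Boolean and the modalities come in pairs $g$ and $\bar g=\neg g\neg$. We must preserve this relation in $B$.

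Replace $k\to\tau$ by $\neg k\lor\tau$. By polarization, no term of $T$ contains both $g$ and $\bar g$, and guarding preserves this. Close $T$ under De Morgan duals, so that each node $u$ has a dual $\bar u$ with $|\bar u|=\neg|u|$. For a restart $r=(g,u)$ put $\bar r=(\bar g,\bar u)$. Carry out Step~1, and let $H$ be the Boolean subalgebra on the generators of Step~2.

A \emph{requirement} $(g,N,x)$ at $c$ asks that $x\le g(N)_c$. We impose three kinds:
\begin{enumerate}
\item[(i)] $(g_r,\ \ell_{K(c,r)},\ x^c_r)$ for routes $r$ from $u_c$;
\item[(ii)] $(\bar g_s,\ \neg h_{K'(c,s)},\ \neg y^c_s)$ for routes $s$ from $v_c$;
\item[(iii)] $(g_r,\ \ell_{K(c,r)}\lor\neg h_{K'(c,\bar r)},\ |r|)$ for restarts $r$.
\end{enumerate}
We claim that if $(g,N,x)$ and $(\bar g,N',x')$ are requirements at $c$ and $x\land x'\ne\bot$, then $N\land N'\neq\bot$. The routes from one node stay in one term. So the two requirements are not both of kind (i), nor both of kind (ii). By symmetry, let the first be of kind (i) or (iii) and the second of kind (ii) or (iii). Then there are steps $r$ from $u_c$ and $s$ from $v_c$, both with modality $g$, such that
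\[x=x^c_r,\quad N\ge\ell_{K(c,r)},\quad x'=\neg y^c_s,\quad N'\ge\neg h_{K'(c,s)}.\]
(If the second comes from a restart, $s$ is the dual restart.) Since $x^c_r\not\le y^c_s$, the successor $c'=c[r,s]$ exists, and $(N\land N')_{c'}\ge\ell_{c'}\land\neg h_{c'}\ne\bot$.

Choose one $g$ from each pair. Let $g(z)_c$ be the join of all $x$ such that $(g,N,x)$ is a requirement at $c$ with $N\le z$, and let $\bar g=\neg g\neg$. The requirements on $g$ hold by definition. For a requirement $(\bar g,N',x')$, the claim gives $g(\neg N')_c\land x'=\bot$, so it holds too.

Kinds (i) and (ii) are~\eqref{eq:req} for routes, so Step~3 yields~\eqref{eq:bounds}. Also $\|\bar u\|=\neg\|u\|$ in $B$. For $r=(g,u)$ it follows that $\ell_{K(c,r)}\lor\neg h_{K'(c,\bar r)}\le\|u\|$. Kind (iii) gives $\Delta|r|\le g\|u\|$, and the same inequality for $\bar r$ gives the converse. We finish as in Step~4. The finite Boolean algebra $B$ is a powerset, hence a neighborhood model. \qed
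\end{proof}

\section{Theory: Completeness}\label{sec:complete}

We now reproduce every finite model inside the realizability semantics. We identify concrete formulas with their predicates.

\subsection{Representing Propositions}\label{sec:problems}
\begin{lemma}[Independent problems]\label{lem:ind}
Let $I$ be a finite set with at least two elements. There are loop-free concrete formulas $\pi_i$ for $i\in I$, with only $z$ free, which at each state are classically true and have a realizer. With $\pi_S=\bigwedge_{i\in S}\pi_i$ and $\rho_S=\bigvee_{i\notin S}\pi_i$, they satisfy, for all $\emptyset\ne S\subsetneq I$:
\[
\text{(a) }\ \top\le\bigvee_{i\in I}\pi_i,\qquad
\text{(b) }\ (\pi_S\to\rho_S)\le\rho_S,\qquad
\text{(c) }\ \top\not\le\rho_S.
\]
\end{lemma}
\begin{proof}
Fix a computable bijection $z\mapsto(j_z,n_z)$ from $\mathbb Q$ to $I\times\mathbb N$. Let $\omega_z$ be the state with this value of $z$ and all other variables $0$. Call $(i,y)\in I\times\mathbb Q$ \emph{forbidden} at $z$ if $i\ne j_z$ and $n_z\cdot\omega_z=(i,y)$. At most one pair is forbidden at each $z$. Let $f_i(z,y,y')$ be $1$ if $(i,y)$ is seen to be forbidden within $|y'|$ computation steps, and $0$ otherwise. Put
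\[\pi_i=\dia{\any y}[\any{y'}]\,f_i(z,y,y')=0.\]
Realizers of $\pi_i$ and unforbidden pairs $(i,y)$ can be computed from each other.

For (a), output $(j_z,0)$. For (c), suppose a program $n$ outputs at every state an unforbidden pair $(i,y)$ with $i\notin S$. Choose $j\in S$ and $z$ with $(j_z,n_z)=(j,n)$. The output at $\omega_z$ is then forbidden.

For (b), let $e$ realize $\pi_S\to\rho_S$. Form two candidate realizers of $\pi_S$, one with all witnesses $y=0$ and one with all witnesses $y=1$. At least one is correct. Run $e$ on both in parallel, and output the first result that decodes to a pair $(i,y)$ with $i\notin S$. Such a result exists. If it were forbidden, no pair with index in $S$ would be. Both candidates would then be correct, and so would the result, a contradiction. \qed
\end{proof}

\begin{lemma}[Embedding]\label{lem:emb}
For every nontrivial finite Heyting algebra $B$ there is an injective map $\varepsilon:B\to D$ that preserves $\top,\land,\lor,\to$. Each $\varepsilon(b)$ is a nonempty disjunction of formulas $\pi_S$.
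\end{lemma}
\begin{proof}
Identify $B$ with the upsets of a finite poset $W$, and let $I=W\sqcup\{*\}$. Let $\mathcal V$ be the Heyting algebra of upward closed families of nonempty subsets of $I$ that contain $I$. We embed $B$ into $\mathcal V$ and $\mathcal V$ into $D$.

Adjoin a greatest element $\infty$ to $W$. For nonempty $S\subseteq I$, let $\lambda(S)=\max S$ if $S$ is a chain in $W$, and $\lambda(S)=\infty$ otherwise. This map is monotone and onto. If $\lambda(S)\le w$, then some superset of $S$ maps to $w$: add $w$, or add $*$ when $w=\infty$. Hence $U\mapsto\lambda^{-1}(U\cup\{\infty\})$ is injective and preserves $\top,\land,\lor,\to$.

Put $E(V)=\bigvee_{S\in V}\pi_S$ for $V\in\mathcal V$. This preserves joins, preserves meets by distributivity, and preserves $\top$ by (a). Write ${\uparrow}R$ for the family of supersets of $R$, and $V_S=\{R\mid R\not\subseteq S\}$. Then $E({\uparrow}R)\equiv\pi_R$ and $E(V_S)\equiv\rho_S$.

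Each $V$ is the join of the ${\uparrow}R$ with $R\in V$, and the meet of the $V_S$ with $\emptyset\neq S\notin V$. So it suffices to check that $E$ preserves the implications ${\uparrow}R\to V_S$. If $R\not\subseteq S$, both this implication and $\pi_R\to\rho_S$ are $\top$. If $R\subseteq S$, it equals $V_S$, and (b) gives
\[\rho_S\le(\pi_R\to\rho_S)\le(\pi_S\to\rho_S)\le\rho_S.\]
Finally, each $V\ne\top$ lies below some $V_S$, so $E(V)\not\equiv\top$ by (c). As $E$ preserves implication, it is injective. \qed
\end{proof}

\subsection{Representing Games}
We need a way to combine two games so that a computable player must be ready for both, in either role. Take fresh variables $x_1,x_2,x_3$ and read their values as natural numbers through a computable bijection. Define the term
\[o=\begin{cases}
x_3\bmod2&\text{if $x_1\cdot0$ halts in exactly $\lfloor x_3/2\rfloor$ steps and $\lfloor x_3/2\rfloor>x_2$,}\\
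x_2\bmod2&\text{otherwise,}
\end{cases}\]
and the game
\[\mathsf{toss}(\gamma_0,\gamma_1)\ =\ \any{x_1};\ (\any{x_2})^d;\ \any{x_3};\ \big((?o=0;\gamma_0)\cup(?o=1;\gamma_1)\big).\]

\begin{lemma}[Coin toss]\label{lem:toss}
Suppose the predicates $\dia{\gamma_i}X$ and $[\gamma_i]X$ do not depend on $x_1,x_2,x_3$. Then
\[\dia{\mathsf{toss}(\gamma_0,\gamma_1)}X\equiv\dia{\gamma_0}X\land\dia{\gamma_1}X,\qquad
[\mathsf{toss}(\gamma_0,\gamma_1)]X\equiv[\gamma_0]X\land[\gamma_1]X.\]
\end{lemma}
\begin{proof}
Fix the modality and call the two conjuncts $X_0,X_1$. After the three moves, realizers for the rest of the game and realizers of $X_o$ can be computed from each other. With realizers of both conjuncts, Angel therefore wins whatever the moves are.

Conversely, a realizer of the left side answers all moves of Demon. We enumerate those moves until plays with $o=0$ and with $o=1$ have both appeared. They supply realizers of $X_0$ and $X_1$. It remains to see that both outcomes occur.

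For the diamond, Angel fixes $x_1$. For every $x_2$ beyond the halting time of $x_1\cdot0$, and for every $x_2$ if it diverges, we have $o=x_2\bmod2$.

For the box, Angel's reply $x_2$ is a total computable function of $x_1$. Since the halting problem is undecidable, some $x_1\cdot0$ halts in exactly $n$ steps with $n$ greater than her reply. Demon's moves $x_3=2n$ and $x_3=2n+1$ give both outcomes. \qed
\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
For every nontrivial finite model $B$ there is a substitution $\sigma$ by loop-free formulas and games such that $\phi^\sigma\equiv\varepsilon(\phi^B)$ for all positive $\phi$. In particular, $\phi^\sigma$ is realizable exactly when $B$ validates $\phi$. All these instances are classically true in every state.
\end{theorem}
\begin{proof}
For a monotone map $g:B\to B$, define
\[\gamma_g=\bigcup_{b\in B}\ \big(?\varepsilon(gb);\ (\any z;\ ?\varepsilon(b))^d\big).\]
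For $d\in B$ we have
\begin{align*}
\dia{\gamma_g}\varepsilon(d)&=\bigvee_{b}\ \varepsilon(gb)\land[\any z](\varepsilon(b)\to\varepsilon(d)),\\
[\gamma_g]\varepsilon(d)&=\bigwedge_{b}\ \big(\varepsilon(gb)\to\dia{\any z}(\varepsilon(b)\land\varepsilon(d))\big).
\end{align*}
The values of $\varepsilon$ depend only on $z$. So $[\any z](\varepsilon(b)\to\varepsilon(d))$ is a constant predicate, and it is nonempty exactly when $\varepsilon(b)\le\varepsilon(d)$. By Lemma~\ref{lem:emb}, it is $\top$ if $b\le d$ and $\bot$ otherwise. Hence
\[\dia{\gamma_g}\varepsilon(d)\equiv\bigvee_{b\le d}\varepsilon(gb)\equiv\varepsilon(gd).\]
The predicate $\dia{\any z}(\varepsilon(b)\land\varepsilon(d))$ is constant and nonempty, because every $\pi_i$ has a realizer at every state. Hence $[\gamma_g]\varepsilon(d)\equiv\top$.

Put $p^\sigma=\varepsilon(p^B)$ and $a^\sigma=\mathsf{toss}(\gamma_{\dia a},(\gamma_{[a]})^d)$. Lemma~\ref{lem:toss} gives
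\[\dia{a^\sigma}\varepsilon(d)\equiv\varepsilon(\dia a d)\land\top,\qquad
[a^\sigma]\varepsilon(d)\equiv\top\land\varepsilon([a]d).\]
So $\varepsilon:B\to D_\sigma$ commutes with the atomic modalities.

By simultaneous induction, $\varepsilon$ preserves the values of positive formulas and commutes with both operators of every positive game. Only loops need an argument. In $B$, the sequence $d_0=d$, $d_{n+1}=d\lor\dia\alpha d_n$ reaches $\dia{\alpha^*}d$. Induction on $n$ gives $\varepsilon(d_n)\le\dia{\alpha^*}\varepsilon(d)$ in $D_\sigma$. Conversely, $\varepsilon(\dia{\alpha^*}d)$ is a prefixed point of $Z\mapsto\varepsilon(d)\lor\dia\alpha Z$, so it lies above $\dia{\alpha^*}\varepsilon(d)$. The box case is dual, using $d_{n+1}=d\land[\alpha]d_n$.

Classically, every $\varepsilon(b)$ is true and exactly one of $o=0$ and $o=1$ holds. So both classical operators of $a^\sigma$ fix the set of all states. By induction the same holds for every positive game, and every positive formula is true under $\sigma$. \qed
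\end{proof}

\subsection{Proofs and Strategies}
\begin{theorem}[Completeness for computable strategies]\label{thm:main}
For a finite set $\Gamma\cup\{\phi\}$ of positive schemata, the following are equivalent.
\begin{enumerate}
\item $\Gamma\vdash\phi$.
\item For every $\sigma$, if all of $\Gamma^\sigma$ is realizable, then $\phi^\sigma$ is realizable.
\item Every finite model that validates $\Gamma$ validates $\phi$.
\end{enumerate}
These conditions are decidable. If they hold, there is a positive derivation. If they fail, then (2) fails for a loop-free $\sigma$ under which $\phi$ is classically true in every state.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:sound} gives (1)$\Rightarrow$(2). Theorem~\ref{thm:rep} turns a finite countermodel to (3), which is necessarily nontrivial, into a counterexample to (2) of the stated kind. Theorem~\ref{thm:fmp} gives (3)$\Rightarrow$(1), the positive derivation and decidability. \qed
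\end{proof}
For empty $\Gamma$, condition (2) allows unrelated strategies for different instances. The theorem shows that they can always be replaced by the strategies extracted from a single proof.

\begin{remark}[Falsum cannot be admitted]
With falsum, (2) does not imply (1), even without games~\cite{Rose}. A simple known example is
\begin{multline*}
(\neg p\to q\lor r)\land(\neg\neg p\to q\lor r)\to{}\\
(\neg p\to q)\lor(\neg p\to r)\lor(\neg\neg p\to q)\lor(\neg\neg p\to r).
\end{multline*}
To realize an instance, run both hypotheses on $0$ in parallel. Take the first tagged result and return the corresponding disjunct with a constant function. If its antecedent has realizers, $0$ is among them and the result is correct. Otherwise the disjunct holds vacuously. The schema is underivable, since it fails at the root of the Kripke model with four maximal worlds satisfying exactly $\{q\}$, $\{r\}$, $\{p,q\}$ and $\{p,r\}$.
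\end{remark}

\section{Conclusion and Future Work}

For positive schemata, the propositional rules of \CGL{} describe exactly the laws of computable winning strategies. A decision procedure returns either a proof or a finite model, and the model yields a concrete game that Angel wins classically and cannot win by any program. The underlying finite embedding construction also gives completeness for finite models of the whole propositional language, and completeness of Parikh's calculus for polarized formulas.

We have not determined the complexity of the decision problem. Our argument does not cover classical loops that use an atomic game together with its dual, because two routes from the same term can then conflict. For hybrid games, the natural next question is whether Theorem~\ref{thm:main} persists when states are real-valued and strategies read them only approximately.

\begin{thebibliography}{99}
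\bibitem{AP} Abou El Wafa, Platzer: Complete game logic with sabotage. LICS (2024). arXiv:2404.09873
\bibitem{BT} Berger, Tsuiki: Intuitionistic fixed point logic. Ann. Pure Appl. Logic 172 (2021)
\bibitem{Berwanger} Berwanger: Game logic is strong enough for parity games. Studia Logica 75 (2003)
\bibitem{BP} Bohrer, Platzer: Constructive game logic. ESOP (2020). arXiv:2002.08523
\bibitem{BL} B\"uchi, Landweber: Solving sequential conditions by finite-state strategies. Trans. AMS 138 (1969)
\bibitem{EHKMV} Enqvist, Hansen, Kupke, Marti, Venema: Completeness for game logic. LICS (2019). arXiv:1904.07691
\bibitem{ESV} Enqvist, Seifan, Venema: Completeness for $\mu$-calculi: a coalgebraic approach. Ann. Pure Appl. Logic 170 (2019)
\bibitem{HS} Hausmann, Schr\"oder: NP reasoning in the monotone $\mu$-calculus. IJCAR (2020). arXiv:2002.05075
\bibitem{Kleene} Kleene: On the interpretation of intuitionistic number theory. J. Symb. Logic 10 (1945)
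\bibitem{Kloibhofer} Kloibhofer: A note on the incompleteness of Afshari \& Leigh's system Clo. arXiv:2307.06846 (2023)
\bibitem{Kozen} Kozen: Results on the propositional $\mu$-calculus. Theor. Comput. Sci. 27 (1983)
\bibitem{MT} McKinsey, Tarski: On closed elements in closure algebras. Ann. Math. 47 (1946)
\bibitem{Medvedev} Medvedev: Finite problems. Dokl. Akad. Nauk SSSR 142 (1962); Interpretation of logical formulae by finite problems and its relation to the theory of realizability. Ibid. 148 (1963)
\bibitem{Pacheco} Pacheco: The constructive $\mu$-calculus: game semantics and non-wellfounded proof systems. arXiv:2604.23273 (2026)
\bibitem{Parikh} Parikh: The logic of games and its applications. Ann. Discrete Math. 24 (1985)
\bibitem{Pauly} Pauly: Logic for Social Software. PhD thesis, University of Amsterdam (2001)
\bibitem{Plisko} Plisko: A survey of propositional realizability logic. Bull. Symb. Logic 15 (2009)
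\bibitem{Pradic} Pradic: The equational theory of the Weihrauch lattice with (iterated) composition. arXiv:2408.14999 (2024)
\bibitem{Rabin} Rabin: Effective computability of winning strategies. Contributions to the Theory of Games III (1957)
\bibitem{Rose} Rose: Propositional calculus and realizability. Trans. AMS 75 (1953)
\bibitem{Ruitenburg} Ruitenburg: On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus. J. Symb. Logic 49 (1984)
\bibitem{Santocanale} Santocanale: Free $\mu$-lattices. J. Pure Appl. Algebra 168 (2002)
\bibitem{VSSC} Vereshchagin, Skvortsov, Skvortsova, Chernov: Variants of realizability for propositional formulas and the logic of weak excluded middle. Trudy Mat. Inst. Steklova 242 (2003)
\bibitem{Walukiewicz} Walukiewicz: Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus. Inf. Comput. 157 (2000)
\bibitem{WN} Wijesekera, Nerode: Tableaux for constructive concurrent dynamic logic. Ann. Pure Appl. Logic 135 (2005)
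\bibitem{Zenger} Zenger: Intuitionistic dynamic logic. arXiv:2607.13528 (2026)
\end{thebibliography}
\end{document}
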